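\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\def\eps{\varepsilon}
\def\Pb{\mathbb{P}}
\def\cT{\mathcal{T}}
\def\cU{\mathcal{U}}
\def\cZ{\mathcal{Z}}
\DeclareMathOperator{\ex}{ex}

\title{Odd powers of Hamilton cycles in tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How large must the minimum semidegree of an $n$-vertex tournament be in order to force the $k$-th power of a Hamilton cycle? Bollob\'as and H\"aggkvist proved in 1990 that the answer is $n/4+o(n)$. Dragani\'c, Munh\'a Correia and Sudakov gave upper and lower bounds on the error term, which conjecturally match for even $k$, and asked to close the gap for odd $k$. We show that the error term is $\Theta(n^{1/3})$ for $k=3$, and at most $n^{1-1/r}(\log n)^{O(1)}$ for $k=2r+1\geq 5$. The exponent $1-1/r$ is optimal for $k=5$ and $k=7$. It is optimal for all larger odd $k$ if the K\H{o}v\'ari--S\'os--Tur\'an bound for $K_{r,r}$ is tight.
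\end{abstract}

\section{Introduction}

The $k$-th power of a cycle is obtained by joining each vertex to the $k$ vertices which follow it. Powers of Hamilton cycles are a standard test case in the study of spanning subgraphs. Dirac \cite{D} proved that minimum degree $n/2$ forces a Hamilton cycle in an $n$-vertex graph, and Koml\'os, S\'ark\"ozy and Szemer\'edi \cite{KSS} showed that minimum degree $\frac{k}{k+1}n$ forces its $k$-th power when $n$ is large, as conjectured by P\'osa and Seymour.

For oriented graphs, the role of the minimum degree is played by the \emph{minimum semidegree} $\delta^0$, the smallest of all in- and out-degrees. The threshold for a directed Hamilton cycle was found by Keevash, K\"uhn and Osthus \cite{KKO}, and we refer to \cite{DHLMPT} for results on its powers. In tournaments, the threshold for a Hamilton cycle is $n/4+O(1)$. Remarkably, Bollob\'as and H\"aggkvist \cite{BH} showed that its leading term is the same for all powers: for every $k$ and $\eps>0$, every sufficiently large $n$-vertex tournament with $\delta^0\geq (1/4+\eps)n$ contains the $k$-th power of a Hamilton cycle.

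The dependence on $k$ is therefore carried by the error term. Let $n/4+f_k(n)$ denote the largest minimum semidegree of an $n$-vertex tournament without the $k$-th power of a Hamilton cycle. Dragani\'c, Munh\'a Correia and Sudakov \cite{DMS} proved that for $k\geq 2$ and $r=\lfloor k/2\rfloor$,
\begin{equation}\label{eq:known}
\Omega\big(\ex(n,K_{r,r})/n\big)\leq f_k(n)\leq O\big(n^{1-1/\lceil k/2\rceil}\big),
\end{equation}
where the lower bound is stated for $n\equiv 3\bmod 4$. The K\H{o}v\'ari--S\'os--Tur\'an bound $\ex(n,K_{r,r})=O(n^{2-1/r})$ \cite{KST} is conjectured to be tight, and this is known for $r=2,3$ \cite{B,ERS}. Under this conjecture, the two sides of \eqref{eq:known} agree for even $k\geq 4$. For every odd $k$, however, they differ by a power of $n$, and closing this gap was left as an open problem in \cite{DMS}. For the cube, the same paper improved the lower bound to $\Omega(n^{1/5})$ for infinitely many $n$, against the upper bound $O(n^{1/2})$. To our knowledge, these bounds have not been improved since.

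Our first result determines the order of the error term for the cube. It lies strictly between the two known bounds.

\begin{theorem}\label{thm:cube}
We have $f_3(n)=\Theta(n^{1/3})$.
\end{theorem}

In view of their construction for the cube, the authors of \cite{DMS} expected that the lower bound can be improved for odd $k$ in general. Theorem~\ref{thm:cube} even suggests a formula, since the exponent $1-2/k$ fits both $k=3$ and the even values of $k$. Our main theorem shows that the cube is in fact an exception.

\begin{theorem}\label{thm:main}
For every $r\geq 2$ there is a constant $C$ such that the following holds for large $n$. Every $n$-vertex tournament $T$ with
\[\delta^0(T)\geq \frac n4+n^{1-1/r}(\log n)^C\]
contains the $(2r+1)$-th power of a Hamilton cycle.
\end{theorem}

Together with \eqref{eq:known}, this gives $f_5(n)=n^{1/2+o(1)}$ and $f_7(n)=n^{2/3+o(1)}$ for $n\equiv 3\bmod 4$. The previous upper bounds were $O(n^{2/3})$ and $O(n^{3/4})$. For every $k\geq 8$, the correct exponent is $1-1/\lfloor k/2\rfloor$, subject to the conjecture on $\ex(n,K_{r,r})$ which is already needed in the even case. We do not know whether the logarithmic factor is necessary.

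\medskip

We end the introduction with the construction giving the lower bound in Theorem~\ref{thm:cube}. Choose an odd $m$ with $n\leq 2m\leq n+3$, and let $I=\{1,\dots,(m-1)/2\}$. By a theorem of Bose and Chowla \cite{BC}, there is a set $S\subseteq I$ of size $\Omega(n^{1/3})$ such that a sum of three elements of $S$ determines the multiset of its summands. (Such sets were used to avoid ordered cycles in \cite{GKMTTV}.) Let $A$ and $B$ be disjoint copies of $\mathbb{Z}_m$, and orient the edges as follows.
\begin{itemize}
\item For $a\in A$ and $b\in B$, let $b\to a$ if $a-b\in S$, and call $a-b$ the \emph{label} of this edge. Otherwise, let $a\to b$.
\item For $a\in A$ and $z\in I$, let $a+z\to a$.
\item For $b\in B$ and $z\in I$, let $b\to b+z$ if $z\in S-S$, and $b+z\to b$ otherwise.
\end{itemize}
Both $A$ and $B$ induce regular tournaments, so the minimum semidegree is $(m-1)/2+|S|$. Deleting $2m-n$ vertices of $A$ leaves an $n$-vertex tournament with $\delta^0\geq n/4+\Omega(n^{1/3})$. The labels are monotone in the following sense. If $b\to b'$ and both send an edge to $a$, then $ba$ has a larger label than $b'a$. If $a\to a'$ and both receive an edge from $b$, then $ba$ has a larger label than $ba'$.

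Suppose that this tournament contains the cube of a Hamilton cycle, and read the cycle as a cyclic word in the letters $A$ and $B$. The pattern $BBAA$ cannot occur, since its four labels would give a nontrivial solution of $s_1+s_3=s_2+s_4$. Next, suppose that consecutive vertices $b,b',a,b'',a'$ form the pattern $BBABA$. By monotonicity, the labels of $ba,b'a,b'a',b''a'$ satisfy $s_1>s_2>s_3>s_4$, and so $b''-b=s_1-s_2+s_3-s_4\in I$. As $b\to b''$, this number equals $s_5-s_6$ for some $s_5,s_6\in S$. Then $s_1+s_3+s_6=s_2+s_4+s_5$, which forces $s_1=s_5=s_3$, a contradiction.

Thus $BBA$ is always followed by $BB$. If $BB$ occurred at all, we would get $|B|\geq 2|A|$, which is false. Since $|B|\geq |A|$, the word must then alternate, and we may write the cycle as $b_1a_1b_2a_2\cdots$. But now the labels of $b_1a_1,b_1a_2,b_2a_2,b_2a_3,\dots$ strictly decrease all the way around the cycle, which is impossible. Hence $f_3(n)=\Omega(n^{1/3})$.

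\section{Proof overview}\label{sec:overview}

We prove the two upper bounds together, following the approach of Hunter, Liu, Milojevi\'c and Sudakov \cite{HLMS} to random subtournaments. They isolate the case of an \emph{almost-directed cut}, a balanced partition $(A,B)$ with almost all edges directed from $A$ to $B$, and then count degrees to find \emph{connectors} leading back from $B$ to $A$. The same dichotomy appears in \cite{DMS}, where the case with no such cut is settled.

\begin{theorem}[{\cite[Theorem 1.5]{DMS}}]\label{thm:dense}
Let $k\geq 2$, $\delta>0$ and $n\geq (3/\delta)^{1000k}$. Let $T$ be an $n$-vertex tournament with $\delta^0(T)\geq n/4-\delta n/200$, in which $e(B,A)\geq \delta|A||B|$ for every balanced partition $(A,B)$. Then $T$ contains the $k$-th power of a Hamilton cycle.
\end{theorem}

Here $e(B,A)$ is the number of edges directed from $B$ to $A$, and a partition is balanced if its parts differ in size by at most one. A \emph{$k$-path} is a sequence of at least $k$ distinct vertices in which $v_i\to v_j$ whenever $0<j-i\leq k$. Its first $k$ vertices form its \emph{start}, and its last $k$ vertices form its \emph{end}. We call a $k$-path an \emph{$L$-connector from $P$ to $Q$} if its start has at least $L$ common in-neighbours in $P$ and its end has at least $L$ common out-neighbours in $Q$. For $k=1$ and a single vertex, this is the notion used in \cite{HLMS}.

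The two sides of an almost-directed cut induce nearly regular tournaments. The next lemma, a variant of the linking results of \cite{DMS}, lets us move freely within each side.

\begin{lemma}\label{lemma:linking}
For every $k$ and $\beta>0$ there is $M$ such that the following holds for large $N$. Let $G$ be an $N$-vertex tournament and let $S,S'$ be sets of at least $\beta N$ vertices.
\begin{enumerate}
\item[(a)] If $\delta^0(G)\geq N/3$, then some $k$-path with at most $M$ vertices has its start in $S$ and its end in $S'$.
\item[(b)] If $\delta^0(G)\geq 2N/5$, then some spanning $k$-path has its start in $S$ and its end in $S'$.
\end{enumerate}
\end{lemma}

It remains to cover the atypical vertices, and to return from $B$ to $A$ sufficiently often. In the next three lemmas, $P$ and $Q$ are disjoint vertex sets in a tournament, with $|P\cup Q|\leq n$. The first lemma will be applied to the in- and out-neighbourhood of a vertex, giving a connector through that vertex. A statement of this kind also underlies the upper bound in \eqref{eq:known}.

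\begin{lemma}\label{lemma:direct}
For all integers $r,L\geq 1$ there is $C$ with the following property. If $e(P,Q)\geq Cn^{2-1/r}$, then there are $b_1,\dots,b_r\in P$ and $a_1,\dots,a_r\in Q$ such that $b_1,\dots,b_r,a_1,\dots,a_r$ is a transitive sequence with at least $L$ common in-neighbours in $P$ and at least $L$ common out-neighbours in $Q$.
\end{lemma}

The return from $B$ to $A$ is the source of the gap in \eqref{eq:known}. For $k=2r+1$, a long $k$-path which passes directly from $B$ to $A$ contains a copy of $K_{r+1,r+1}$ directed from $B$ to $A$, and we have too few edges to guarantee one. Our main new idea is to let the path cross the cut three times. It then needs far fewer edges from $B$ to $A$, at the price of more constraints inside $A$ and $B$. The following two lemmas show that these constraints can always be met.

\begin{lemma}\label{lemma:cube}
Let $k=3$. For every integer $L\geq 1$ there is $C$ such that if $e(P,Q)\geq Cn^{4/3}$, then $P\cup Q$ contains an $L$-connector from $P$ to $Q$ with four vertices.
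\end{lemma}

\begin{lemma}\label{lemma:odd}
Let $k=2r+1\geq 5$. There is $C$ such that the following holds for every integer $L\geq 1$ and all large $n$. If $e(P,Q)\geq n^{2-1/r}(\log n)^C$, then $P\cup Q$ contains an $L$-connector from $P$ to $Q$ with at most $k+3$ vertices.
\end{lemma}

We prove Lemma~\ref{lemma:linking} in Section~\ref{sec:linking}, Lemmas~\ref{lemma:direct} and~\ref{lemma:cube} in Section~\ref{sec:short}, and Lemma~\ref{lemma:odd} in Section~\ref{sec:odd}. They are combined in Section~\ref{sec:completing}.

Two elementary facts will be used throughout. First, any $2^{j-1}$ vertices of a tournament contain a transitive set of size $j$. Second, since $s$ vertices induce a tournament of average in-degree $(s-1)/2$, for every vertex set $S$ and every $h>0$,
\begin{equation}\label{eq:few}
\text{fewer than $2h+1$ vertices of $S$ have fewer than $h$ in-neighbours in $S$.}
\end{equation}
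The same holds for out-neighbours.

\section{Tournaments with large semidegree}\label{sec:linking}

In this section we deduce Lemma~\ref{lemma:linking} from the Bollob\'as--H\"aggkvist theorem. We start with a standard observation.

\begin{claim}\label{claim:blocks}
For every $\ell$ and $\gamma>0$ there are $R$ and $\beta>0$ with the following property. Let $U,U'$ be vertex sets in an $n$-vertex tournament, and consider $R$ vertices, each with at least $\gamma n$ in-neighbours in $U$ and $\gamma n$ out-neighbours in $U'$. Then some $\ell$ of them form a transitive set with at least $\beta n$ common in-neighbours in $U$ and $\beta n$ common out-neighbours in $U'$.
\end{claim}
\begin{proof}
Given $t=\lceil j/\gamma\rceil$ vertex sets of size at least $\gamma n$, an average vertex lies in at least $j$ of them. By convexity, some $j$ of the sets share at least $n/\binom tj$ vertices. Pass to a large transitive subset of the $R$ vertices, and apply this first to the in-neighbourhoods in $U$ and then to the out-neighbourhoods in $U'$.
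\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:linking}]
For (a), let $\ell=\lceil 4k/\beta\rceil$, let $M$ be a large multiple of $\ell$, and let $W$ be a random set of $M$ vertices. By Hoeffding's inequality, with probability $1-Me^{-\Omega(M)}>0$ we have $\delta^0(G[W])\geq 0.3M$ and $|W\cap S|,|W\cap S'|\geq \beta M/2$. By the Bollob\'as--H\"aggkvist theorem, $G[W]$ then contains the $(2\ell+k)$-th power of a Hamilton cycle. Cut this cycle into intervals of $\ell$ vertices. The intervals with fewer than $k$ vertices of $S$ contain at most $\beta M/4$ such vertices in total, so at least two intervals contain $k$ vertices of $S$. The same holds for $S'$. Choose distinct intervals $I$ and $J$ of these two kinds. Take $k$ vertices of $S\cap I$, then all vertices between $I$ and $J$, and then $k$ vertices of $S'\cap J$. We skip at most $2\ell$ vertices, so this is a $k$-path.

For (b), let $R$ and $\beta_0$ be given by Claim~\ref{claim:blocks} with $\ell=k$ and $\gamma=2/5$, and let $M'$ be given by (a) for $\min\{\beta,\beta_0\}/2$. Let $v_1,\dots,v_N$ be the $(2R+2M'+k)$-th power of a Hamilton cycle in $G$. Choose a $k$-set $I\subseteq\{v_1,\dots,v_R\}$ with at least $\beta_0N$ common in-neighbours, and a $k$-set $J\subseteq\{v_{R+1},\dots,v_{2R}\}$ with at least $\beta_0N$ common out-neighbours. Two applications of (a) give disjoint $k$-paths $F,F'$ outside $I\cup J$, each with at most $M'$ vertices, where $F$ leads from $S$ to the common in-neighbourhood of $I$, and $F'$ leads from the common out-neighbourhood of $J$ to $S'$.

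In the sequence $v_1,\dots,v_N,v_1,\dots,v_{2R}$, exactly $2R$ vertices appear twice. Keep the first occurrence of those in $I\cup(\{v_{R+1},\dots,v_{2R}\}\setminus J)$ and the second occurrence of the others. Then delete the vertices of $F$ and $F'$. At most $2R+2M'$ entries have been removed, so what remains is a $k$-path with start $I$ and end $J$. Placing $F$ before it and $F'$ after it completes the proof.
\end{proof}

\section{Short connectors}\label{sec:short}

In this section and the next, we regard the edges directed from $P$ to $Q$ as an undirected bipartite graph. We write $N(v)$ for the neighbourhood of $v$ in the subgraph $H$ under consideration, while arrows, in-neighbours and out-neighbours always refer to the tournament. By \emph{symmetry} we mean reversing all edges and exchanging $P$ with $Q$. We use the Erd\H{o}s--Simonovits regularization lemma in the following form, due to Jiang and Seiver \cite{JS} (see also \cite[Lemma 2.1]{CJL}).

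\begin{lemma}\label{lemma:regular}
For every $\alpha\in(0,1)$ there is $K$ such that the following holds for all large $n$ and all $C\geq 1$. Every graph with at most $n$ vertices and at least $Cn^{1+\alpha}$ edges has a subgraph with $m\geq n^{1/K}$ vertices, maximum degree $d\geq Cm^{\alpha}/2$ and minimum degree at least $d/K$.
\end{lemma}

Note that $n$ is automatically large when $C$ is large.

\begin{proof}[Proof of Lemma~\ref{lemma:direct}]
We use induction on $r$. Let $r=1$, and let $H$ consist of all edges from $P$ to $Q$. By \eqref{eq:few}, each $a\in Q$ has at most $2L$ neighbours $b$ with fewer than $L$ in-neighbours in $N(a)$. Likewise, each $b\in P$ has at most $2L$ neighbours $a$ with fewer than $L$ out-neighbours in $N(b)$. If $C>2L$, some edge $ba$ is of neither kind, and it is the required sequence.

Let $r\geq 2$, and take $H,m,d$ from Lemma~\ref{lemma:regular} with $\alpha=1-1/r$. By the Cauchy--Schwarz inequality, at least $e(H)^4/m^4\geq (d/2K)^4$ quadruples in $P^2\times Q^2$ have all four edges in $H$. At most $2md^2$ of them repeat a vertex, and $d^2\geq C^2m/4$. Hence $H$ has at least $\eps d^4$ four-cycles, where $\eps=\eps(r)>0$. Name the vertices of each such cycle $u,b\in P$ and $a,w\in Q$, so that $u\to b$ and $a\to w$. Some edge plays the role of $ba$ at least $\eps d^3/m$ times. For this edge, let
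\[P'=\{u\in N(a):u\to b\},\qquad Q'=\{w\in N(b):a\to w\}.\]
Then $|P'\cup Q'|\leq 2d$ and $e(P',Q')\geq \eps d^3/m\geq \eps (C/2)^{r/(r-1)}d^{2-1/(r-1)}$. For large $C$, the induction hypothesis applies to $P'$ and $Q'$. Both $b$ and $a$ are dominated by all of $P'$ and dominate all of $Q'$, so we can insert $b,a$ in the middle of the resulting sequence.
\end{proof}

The two remaining lemmas start from the same configuration. A \emph{zigzag} is a path $(a,u,w,b)$ in $H$ with $u,b\in P$ and $a,w\in Q$, such that $u\to b$ and $a\to w$. Thus $u$ dominates the other three vertices, and $w$ is dominated by the other three. For the cube, we find many zigzags with the same ends $a$ and $b$. To prevent them from all passing through one vertex, we distinguish light and heavy pairs, in the spirit of \cite{CL,CJL}.

\begin{proof}[Proof of Lemma~\ref{lemma:cube}]
Take $H,m,d$ from Lemma~\ref{lemma:regular} with $\alpha=1/3$. For $w\in Q$, call a pair $\{u,b\}\subseteq N(w)$ \emph{heavy at $w$} if $w$ has at least $2L+1$ out-neighbours in $N(u)\cap N(b)$, and \emph{light at $w$} otherwise. Pairs in $Q$ which are heavy or light at a vertex of $P$ are defined by symmetry. By \eqref{eq:few}, each pair is light at no more than $4L+2$ vertices.

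Suppose that $N(w)$ contains $2^{L+1}$ vertices which are pairwise heavy at $w$. Take a transitive sequence of $L+2$ of them, and let $u,b$ be its last two terms. Among the out-neighbours of $w$ in $N(u)\cap N(b)$, some $w'$ dominates at least $L$ others. Then $u,b,w,w'$ is an $L$-connector from $P$ to $Q$, and we are done.

We may thus assume that there is no such clique. By Tur\'an's theorem, there is $\eps=\eps(L)>0$ such that every $S\subseteq N(w)$ with $|S|\geq |N(w)|/4$ spans at least $\eps d|S|$ pairs which are light at $w$. Hence, for at least three quarters of the vertices $u\in N(w)$, there are at least $\eps d$ vertices $b\in N(w)$ with $u\to b$ and $\{u,b\}$ light at $w$. We may assume the symmetric statement at each $u\in P$. So at least half of the edges $uw$ lie in at least $\eps^2d^2$ zigzags $(a,u,w,b)$ with $\{u,b\}$ light at $w$ and $\{a,w\}$ light at $u$.

As $e(H)\geq md/2K$, some pair $(a,b)$ forms the ends of at least
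\[\frac{\eps^2d^3}{4Km}\geq \frac{\eps^2C^3}{32K}>4L(4L+2)\]
of these zigzags, when $C$ is large. Each vertex serves as $u$ or $w$ in at most $4L+2$ of them. All the vertices $u$ lie in $U=\{x\in N(a):x\to b\}$, and all the vertices $w$ lie in $W=\{y\in N(b):a\to y\}$. By \eqref{eq:few}, in one of these zigzags $u$ has at least $L$ in-neighbours in $U$ and $w$ has at least $L$ out-neighbours in $W$. Depending on the direction of the edge between $a$ and $b$, either $u,a,b,w$ or $u,b,a,w$ is the required connector.
\end{proof}

\section{Connectors for higher odd powers}\label{sec:odd}

The goal of this section is to prove Lemma~\ref{lemma:odd}. We look for a $k$-path of the form
\begin{equation}\label{eq:path}
x,\ u,\ a_1,\dots,a_r,\ b_1,\dots,b_r,\ w,\ y,
\end{equation}
with $x,u,b_j\in P$ and $a_i,w,y\in Q$. We will take a random zigzag $(a,u,w,b)$, attach $x$ and $y$ to it, and then resample $a$ and $b$. The difficulty is that the relations $x\to b$ and $a\to y$ may be very rare. However, this happens only when the bipartite graph has many four-cycles, in which case we can choose $x$ to share many neighbours with $u$. The two effects turn out to cancel.

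We write $X\lesssim Y$ if $X\leq (\log n)^{O(1)}Y$, where the exponent depends only on $r$. In particular, it does not depend on $C$, which we take large compared with all such exponents.

Let $t=2^{L+k}$. If there is a $K_{t,t}$ directed from $P$ to $Q$, take a transitive sequence of length $L+k$ in each of its parts. The last $r+1$ terms of the first sequence, followed by the first $r$ terms of the second, form an $L$-connector. So we assume that there is no such $K_{t,t}$. By Lemma~\ref{lemma:regular} with $\alpha=1-1/r$, the bipartite graph has a subgraph $H_0$ with $m$ vertices, maximum degree $d\geq n^{\Omega(1)}$ and $\Omega(md)$ edges, where
\begin{equation}\label{eq:density}
\frac{m}{d^2}\leq (\log n)^{-C}\qquad\text{and}\qquad \frac{m^{r-1}}{d^r}\leq(\log n)^{-C}.
\end{equation}

We first make the four-cycles evenly distributed. For the graph $H$ in the next claim, let $c(v,z)=|N(v)\cap N(z)|$. Sums over pairs of vertices are over ordered pairs, with repetition allowed.

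\begin{claim}\label{claim:cycles}
There are graphs $H_1\subseteq H\subseteq H_0$ with $e(H_1)\gtrsim md$, and a number $\lambda>0$, such that:
\begin{enumerate}
\item[(a)] $\sum_{z\in N(v')}c(v,z)\leq \lambda d$ for all adjacent vertices $v,v'$ of $H$;
\item[(b)] $\sum_z c(v,z)^2\leq \lambda d^2$ for every vertex $v$;
\item[(c)] $\sum_{z,z'\in S}c(z,z')\gtrsim\lambda|S|^2$ for every vertex $v$ and every $S\subseteq N_{H_1}(v)$.
\end{enumerate}
\end{claim}
\begin{proof}
For an edge $ua$ of a subgraph of $H_0$, let $\kappa(ua)$ be the number of closed walks $u,a,x,a',u$ in that subgraph, so that $1\leq \kappa(ua)\leq d^2$. For $j=\lfloor 2\log_2d\rfloor,\dots,0$ in turn, keep deleting edges which have $\kappa\geq 2^j$ in the current graph, one at a time, until there are none. All edges are eventually deleted, so some round $j$ deletes $\gtrsim md$ edges. Let $H$ be the graph at the beginning of this round, and let $\lambda=2^{j+1}/d$. In $H$, every edge $ua$ satisfies
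\[\kappa(ua)=\sum_{x\in N(a)}c(u,x)=\sum_{a'\in N(u)}c(a,a')\leq \lambda d.\]
This is (a), and summing (a) over $v'\in N(v)$ gives (b).

Each edge $ua$ deleted in round $j$, where $u\in P$, has $\kappa(ua)\geq\lambda d/2$ in $H$. So there are powers of two $s,s'$ such that $\gtrsim\lambda d/s$ vertices $x\in N(a)$ have $c(u,x)\geq s$, and $\gtrsim \lambda d/s'$ vertices $a'\in N(u)$ have $c(a,a')\geq s'$. Let $H_1$ consist of those edges which yield the most popular pair $(s,s')$. For $u\in P$, the set $W=\{x:c(u,x)\geq s\}$ has size at most $\lambda d^2/s^2$ by (b). Hence, for $S\subseteq N_{H_1}(u)$,
\[\sum_{a,a'\in S}c(a,a')\geq\sum_{x\in W}|N(x)\cap S|^2\gtrsim\frac{(|S|\lambda d/s)^2}{\lambda d^2/s^2}=\lambda|S|^2.\]
The same argument with $s'$ proves (c) for the vertices of $Q$.
\end{proof}

\begin{claim}\label{claim:zigzags}
There is a family $\cZ_0$ of $\gtrsim md^3$ zigzags $(a,u,w,b)$ in $H_1$, all of which satisfy $c(u,b)\lesssim\lambda$, $c(a,w)\lesssim\lambda$ and $a\to b$.
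\end{claim}
\begin{proof}
Let $h=e(H_1)/10m\gtrsim d$, and apply \eqref{eq:few} to every neighbourhood in $H_1$. We find that all but $m(2h+1)\leq e(H_1)/2$ edges of $H_1$ are the middle edge of at least $h^2$ zigzags. Thus $H_1$ has $\gtrsim md^3$ zigzags. By Claim~\ref{claim:cycles}(a), the sum of $c(u,b)+c(a,w)$ over all of them is at most $2\lambda md^3$, so at least half of them satisfy $c(u,b)+c(a,w)\lesssim\lambda$. Finally, by the K\H{o}v\'ari--S\'os--Tur\'an theorem, for each edge $uw$ the tournament has only $O(d^{2-1/t})$ edges directed from $N(w)$ to $N(u)$. So $O(md^{3-1/t})$ zigzags have $b\to a$, which is negligible as $d\geq n^{\Omega(1)}$.
\end{proof}

The next claim provides the candidates for $x$, and it is the main step of the proof.

\begin{claim}\label{claim:candidates}
Let $\cZ\subseteq\cZ_0$ satisfy $|\cZ|\gtrsim md^3$. Then there are a family $\cZ'\subseteq \cZ$ with $|\cZ'|\gtrsim md^3$, positive integers $\xi,\tau$ with
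\[\tau\gtrsim\lambda\qquad\text{and}\qquad \xi\tau\gtrsim d^3/m,\]
and sets $S(u,b)\subseteq P$, such that the following hold for every $(a,u,w,b)\in\cZ'$:
\begin{enumerate}
\item[(a)] every $x\in S(u,b)$ satisfies $x\to u$, $x\to b$ and $c(u,x)\geq\tau$;
\item[(b)] $|S(u,b)|\leq \xi d/\tau$ and $|S(u,b)\cap N(a)|\geq\xi$.
\end{enumerate}
\end{claim}
\begin{proof}
By dyadic pigeonholing, applied twice, there are numbers $\omega,\theta\geq 1$ and a set $\cT$ of $\gtrsim md^3/\omega$ triples $(a,u,b)$ with the following properties. Each triple extends to between $\omega$ and $2\omega$ zigzags of $\cZ$, and each pair $(a,b)$ occurring in $\cT$ lies in between $\theta$ and $2\theta$ of its triples.

Every pair $(u,b)$ occurring in $\cT$ has $\omega\leq c(u,b)\lesssim\lambda$. So the number of these pairs is at most $md^2/\omega\lesssim|\cT|/d$. Moreover, $\theta\geq |\cT|/2m^2$ gives
\begin{equation}\label{eq:theta}
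\lambda\theta\gtrsim d^3/m.
\end{equation}

Let $\Lambda$ be a power of $\log n$, to be fixed below. For each $\tau\in\{1,2,4,\dots\}$ with $\lambda/\Lambda\leq\tau\leq d$, let $\xi_\tau=\lceil \lambda\theta/(\Lambda\tau)\rceil$. For each such $\tau$ and each pair $(u,b)$, we build a set $S_\tau(u,b)$ greedily, starting from the empty set. Call $(a,u,b)\in\cT$ \emph{$\tau$-saturated} once $a$ has at least $\xi_\tau$ neighbours in $S_\tau(u,b)$. As long as possible, add to $S_\tau(u,b)$ a new vertex $x\in P$ which satisfies $x\to u$ and $x\to b$, and has at least $\tau$ neighbours $a$ for which $(a,u,b)$ is in $\cT$ and is not yet $\tau$-saturated. Every added vertex has $c(u,x)\geq\tau$. Each $a\in N(u)$ is counted in at most $\xi_\tau$ steps, so in the end $|S_\tau(u,b)|\leq\xi_\tau d/\tau$.

It suffices to show that at least half of the triples are $\tau$-saturated for some $\tau$. Indeed, one value of $\tau$ then serves $\gtrsim|\cT|$ triples. We let $\cZ'$ consist of the zigzags of $\cZ$ extending them, and set $\xi=\xi_\tau$ and $S(u,b)=S_\tau(u,b)$. The bound on $\xi\tau$ follows from \eqref{eq:theta}.

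Suppose instead that the set $\cU$ of triples which are never saturated has $|\cU|\geq|\cT|/2$. For each $b$, let $H_b$ be the graph of edges $ua$ with $(a,u,b)\in\cU$, and let $c_b$ count common neighbours in $H_b$. We derive a contradiction by estimating
\[\Phi=\sum_b\sum_{a,a'\in Q}c_b(a,a')^2=\sum_b\sum_{x,u\in P}c_b(x,u)^2\]
in two ways. Let $\cU(u,b)=\{a:(a,u,b)\in\cU\}$. By Claim~\ref{claim:cycles}(c) and the bound on the number of pairs $(u,b)$,
\[\sum_b\sum_{a,a'}c_b(a,a')c(a,a')=\sum_{u,b}\ \sum_{a,a'\in\cU(u,b)}c(a,a')\gtrsim\lambda\sum_{u,b}|\cU(u,b)|^2\gtrsim\lambda d|\cT|.\]
At most $|\cT|/\theta$ pairs $(a,b)$ contribute to the left-hand side. By the Cauchy--Schwarz inequality and Claim~\ref{claim:cycles}(b), its square is therefore at most $\Phi\cdot\lambda d^2|\cT|/\theta$. Hence
\begin{equation}\label{eq:phi}
\Phi\gtrsim\lambda\theta|\cT|,
\end{equation}
where the implied factor does not depend on $\Lambda$.

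Now consider the second expression for $\Phi$. The terms with $x=u$ contribute at most $d|\cT|$, which is less than $\Phi/2$ by \eqref{eq:density}, \eqref{eq:theta} and \eqref{eq:phi}. So the terms with $x\to u$ contribute at least $\Phi/4$. Among these, the terms with $c_b(x,u)<2\lambda/\Lambda$ contribute at most
\[\frac{2\lambda}{\Lambda}\sum_b\sum_{x,u}c_b(x,u)=\frac{2\lambda}{\Lambda}\sum_{a,b}\deg_{H_b}(a)^2\leq\frac{4\lambda\theta|\cT|}{\Lambda}.\]
Every other term has $\tau\leq c_b(x,u)<2\tau$ for one of our values of $\tau$. In this case $x\to b$, as $x$ is incident to an edge of $H_b$. Thus $x\in S_\tau(u,b)$, since otherwise the greedy process would not have stopped. Each $a\in\cU(u,b)$ has at most $\xi_\tau-1$ neighbours in $S_\tau(u,b)$, so the terms with this value of $\tau$ contribute at most
\[2\tau\sum_{u,b}\ \sum_{x\in S_\tau(u,b)}c_b(x,u)\leq 2\tau(\xi_\tau-1)|\cU|\leq\frac{2\lambda\theta|\cT|}{\Lambda}.\]
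Altogether, $\Phi=O(\lambda\theta|\cT|\log n/\Lambda)$. This contradicts \eqref{eq:phi} when $\Lambda$ is a sufficiently large power of $\log n$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:odd}]
Apply Claim~\ref{claim:candidates} to $\cZ_0$, obtaining $\xi,\tau$ and sets $S(u,b)\subseteq P$. Then apply its symmetric version to the resulting family, obtaining $\xi',\tau'$ and sets $S'(w,a)\subseteq Q$. Let $\cZ$ be the final family, so that $|\cZ|\gtrsim md^3$. For each zigzag in $\cZ$, fix a $\xi$-subset of $S(u,b)\cap N(a)$ and a $\xi'$-subset of $S'(w,a)\cap N(b)$. Choose $(a,u,w,b)\in\cZ$ uniformly at random, and then choose $x$ and $y$ uniformly and independently from its two subsets. We always have
\begin{equation}\label{eq:edges}
x\to u\to w\to y,\qquad a\to b,\qquad \{x,u\}\to\{a,b\}\to\{w,y\}.
\end{equation}

We write $p(\cdot\mid\cdot)$ for conditional probabilities in this experiment, evaluated at the random outcome. If a random variable $V$ has at most $N$ possible values for each value of $W$, then $p(V\mid W)\geq 1/(N\log n)$ with probability at least $1-1/\log n$. Given $u$ and $b$, there are at most $\xi d/\tau$ possible values of $x$. Given $u$ and $a$, there are at most $\lambda d/\tau$, by Claims~\ref{claim:cycles}(a) and~\ref{claim:candidates}(a). Symmetric bounds hold for $y$. Thus, writing $\sigma=(u,w,y)$, with high probability
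\[p(x\mid\sigma,b)\gtrsim\frac{\tau}{\xi d},\qquad p(x\mid\sigma,a)\gtrsim\frac{\tau}{\lambda d},\qquad p(y\mid u,w,b)\gtrsim\frac{\tau'}{\lambda d},\qquad p(u,w,b)\gtrsim\frac1{md^2}.\]
Since $p(x\mid\sigma,a,b)=1/\xi$ and $\xi\tau\gtrsim d^3/m$, Bayes' rule shows that with high probability
\begin{equation}\label{eq:bayes}
\begin{aligned}
p(a\mid x,\sigma,b)&=\frac{p(a\mid\sigma,b)}{\xi\, p(x\mid\sigma,b)}\lesssim\frac d\tau\, p(a\mid\sigma,b),\\
p(b\mid x,\sigma,a)&=\frac{p(b\mid\sigma,a)}{\xi\, p(x\mid\sigma,a)}\lesssim\frac{\lambda m}{d^2}\,p(b\mid\sigma,a).
\end{aligned}
\end{equation}
On the same event,
\[p(a\mid\sigma,b)=\frac{1}{|\cZ|\,\xi'\,p(u,w,b)\,p(y\mid u,w,b)}\lesssim\frac{\lambda}{\xi'\tau'}\lesssim\frac{\lambda m}{d^3}.\]
As $\tau\gtrsim\lambda$, this gives $p(a\mid x,\sigma,b)\lesssim m/d^2$. By \eqref{eq:density} and symmetry, with high probability
\begin{equation}\label{eq:atoms}
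p(a\mid x,\sigma,b)=o(1)\qquad\text{and}\qquad p(b\mid x,\sigma,a)=o(1).
\end{equation}

Let $\mu$ be the distribution of $a$ given $(x,\sigma,b)$, and let $\nu$ be the distribution of $b$ given $(x,\sigma,a)$. Set $a_r=a$ and $b_1=b$. Given $(x,\sigma,a,b)$, sample $a_1,\dots,a_{r-1}$ from $\mu$ and $b_2,\dots,b_r$ from $\nu$, all independently. Each of the tuples $(x,\sigma,a_i,b)$ and $(x,\sigma,a,b_j)$ has the same distribution as $(x,\sigma,a,b)$. We show that \eqref{eq:path} is an $L$-connector with positive probability.

\medskip
\noindent\textbf{The sequence is a $k$-path with probability $\Omega(1)$.}
By \eqref{eq:edges}, the only required edges which could be missing are those among the $a_i$, those among the $b_j$, and the edges $a_i\to b_j$ with $i<r$ and $j>1$.

By \eqref{eq:atoms}, the vertex $a$ and any bounded number of samples from $\mu$ are distinct with high probability, and likewise for $b$ and $\nu$. Let $\rho=\Pb[b_r\to a_1]$, and consider $t$ independent samples from each of $\mu$ and $\nu$. By convexity, all $t^2$ edges between them are directed from $P$ to $Q$ with probability at least $\rho^{t^2}$. As there is no $K_{t,t}$ directed from $P$ to $Q$, this event forces two samples to coincide. Hence $\rho=o(1)$, and with high probability $a_i\to b_j$ for all $i$ and $j$.

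Write $z\preceq z'$ if $z=z'$ or $z\to z'$. Let $W$ be the set of vertices $z'$ with $\mu(\{z:z\preceq z'\})<1/8$. Counting pairs inside $W$ gives $\mu(W)^2/2\leq\mu(W)/8$, so $\mu(W)\leq 1/4$. Thus, with probability at least $1/2$, we have both $\mu(\{z:z\preceq a\})\geq 1/8$ and $\nu(\{z:b\preceq z\})\geq 1/8$.

Among any $2^r$ vertices, with repetitions allowed, some $r-1$ can be ordered so that $z_i\preceq z_j$ for all $i<j$. By averaging, $r-1$ independent samples from any distribution are ordered in this way with probability at least $2^{-r^2}$. We apply this to $\mu$ and $\nu$, conditioned on the two sets above. With probability at least $\frac12(8^{-r}2^{-r^2})^2$, we get $a_i\preceq a_j$ and $b_i\preceq b_j$ for all $i<j$. Hence \eqref{eq:path} is a $k$-path with probability $\Omega(1)$.

\medskip
\noindent\textbf{The start and the end have many common neighbours.}
The first $k$ terms of \eqref{eq:path} are $x,u,a_1,\dots,a_r,b_1,\dots,b_{r-1}$. Let $\Gamma=(\sigma,a_1,\dots,a_r,b_1,\dots,b_{r-1})$, and let $U$ be the set of common in-neighbours of $u,a_1,\dots,a_r,b_1,\dots,b_{r-1}$ in $P$. Then $x\in U$, and $U$ is determined by $\Gamma$. Call $(x,\Gamma)$ \emph{bad} if $x$ has fewer than $L$ in-neighbours in $U$. By \eqref{eq:few}, each value of $\Gamma$ lies in at most $2L$ bad outcomes.

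The probability of a given outcome $(x,\Gamma)$ is
\[p(\sigma,a,b)\cdot\frac1\xi\cdot\prod_{i=1}^{r-1}p(a_i\mid x,\sigma,b)\prod_{j=2}^{r-1}p(b_j\mid x,\sigma,a),\]
where each factor in the products is the conditional probability that $a$ takes the value $a_i$, or that $b$ takes the value $b_j$. Outside a set of outcomes of total probability $o(1)$, the bounds \eqref{eq:bayes} apply to all these factors. The probability of the outcome is then
\[\lesssim q(\Gamma)\cdot\frac{d}{\xi\tau}\Big(\frac{\lambda m}{\tau d}\Big)^{r-2}\lesssim q(\Gamma)\cdot\frac{m^{r-1}}{d^r},\]
where
\[q(\Gamma)=p(\sigma,a,b)\prod_{i=1}^{r-1}p(a_i\mid\sigma,b)\prod_{j=2}^{r-1}p(b_j\mid\sigma,a).\]
Since $\sum_\Gamma q(\Gamma)\leq 1$, it follows from \eqref{eq:density} that the bad outcomes have total probability $o(1)$. So, with high probability, the first $k$ terms of \eqref{eq:path} have at least $L$ common in-neighbours in $P$. By symmetry, with high probability the last $k$ terms have at least $L$ common out-neighbours in $Q$. Therefore some outcome is an $L$-connector from $P$ to $Q$, and it has $2r+4=k+3$ vertices.
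\end{proof}

\section{Completing the proof}\label{sec:completing}

\begin{proof}[Proof of Theorems~\ref{thm:cube} and~\ref{thm:main}]
The lower bound in Theorem~\ref{thm:cube} was proved in the introduction. Let $k=2r+1\geq 3$. Let $R$ and $\beta$ be given by Claim~\ref{claim:blocks} with $\ell=400k^2$ and $\gamma=1/100$, and note that they also serve for all smaller $\ell$. Set $L=4R+2k$, let $M$ be given by Lemma~\ref{lemma:linking} for $\beta/2$, and let $\eta>0$ be sufficiently small in terms of these constants. For a sufficiently large constant $C$, put $D=Cn^{1/3}$ if $k=3$ and $D=n^{1-1/r}(\log n)^C$ otherwise. Let $n$ be large, and let $T$ be an $n$-vertex tournament with $\delta^0(T)\geq n/4+D$.

By Theorem~\ref{thm:dense}, we may assume that there is a balanced partition $(A,B)$ with $e(B,A)\leq\eta^2n^2/4$. The numbers $d_A^-(v)-n/4$ for $v\in A$ have a nonpositive sum, and each is at least $-d_B^-(v)$. So their absolute values sum to at most $2e(B,A)$, and at most $\eta n/2$ of them exceed $\eta n$ in absolute value. The same argument applies to the out-degrees in $B$. Hence there is a set $X$ with $|X|\leq\eta n$ such that every vertex outside $X$ has at least $n/4-2\eta n$ in-neighbours and as many out-neighbours in its own part.

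\medskip
\noindent\textbf{Counting edges.}
Let the \emph{in-side} of a vertex be $B$ if it has at least $n/100$ in-neighbours in $B$, and $A$ otherwise. Let its \emph{out-side} be $A$ if it has at least $n/100$ out-neighbours in $A$, and $B$ otherwise. Every vertex has at least $n/100$ in-neighbours in its in-side and at least $n/100$ out-neighbours in its out-side. We call this pair of sides its \emph{type}.

Let $Z$ consist of the vertices with in-side $A$ and out-side $B$, so that $Z\subseteq X$. We can partition the other vertices into sets $P\supseteq B\setminus X$ and $Q\supseteq A\setminus X$, so that all vertices of $P$ have in-side $B$ and all vertices of $Q$ have out-side $A$. Each vertex of $Z$ has at most $n/100+|X|\leq n/50$ in-neighbours in $P$. If $|P|\leq|Q|$, then $n/3\leq|P|\leq(n-|Z|)/2$, and summing the out-degrees in $P$ gives
\begin{equation}\label{eq:count}
e(P,Q)\geq|P|\Big(\frac n4+D-\frac{|P|}2\Big)-\frac{n|Z|}{50}\geq\frac{nD}{3}+\frac{n|Z|}{20}.
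\end{equation}
If $|Q|\leq |P|$, summing the in-degrees in $Q$ gives the same final bound. Similarly, for any vertex $v$, summing degrees over the smaller of $N^-(v)$ and $N^+(v)$ gives
\begin{equation}\label{eq:vertex}
e\big(N^-(v),N^+(v)\big)\geq n(D-1)/4.
\end{equation}

\medskip
\noindent\textbf{Covering $X$.}
For $U,U'\in\{A,B\}$, a \emph{$(U,U')$-piece} is a $\beta n$-connector from $U$ to $U'$. Each piece will be assigned one such pair. As with the bridges of \cite{DMS}, we aim to cover $X$ by disjoint pieces, with equally many $(A,B)$-pieces and $(B,A)$-pieces.

An $L$-connector from a set $W$ to a set $W'$ with at most $k+3$ vertices extends to a piece with at most $4k$ vertices. Indeed, its start has $R$ common in-neighbours in $W$ which lie outside the connector and have the same type. By Claim~\ref{claim:blocks}, some $k$ of them form a transitive set with at least $\beta n$ common in-neighbours in their in-side, and we prepend this set. In the same way, we append $k$ unused vertices of $W'$. If $W\subseteq P$ and $W'\subseteq Q$, the result is a $(B,A)$-piece.

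Apply Claim~\ref{claim:blocks} repeatedly to the vertices of $X$ of each type. This partitions $X$ into transitive \emph{blocks} and a set $Y$ of at most $4R$ remaining vertices. We use blocks of size $400k^2$ in $Z$ and blocks of size $5k$ in $X\setminus Z$. Any $k$ or more vertices of a block form a piece, whose pair of sides is the type of the block.

We now build further pieces one at a time. At each step, let $F$ be the union of $Y$, the pieces built so far, and the blocks which meet these pieces. First, we go through the vertices $v\in Y$, during which $|F|=O(1)$. By \eqref{eq:vertex}, Lemma~\ref{lemma:direct} applies to $N^-(v)\setminus F$ and $N^+(v)\setminus F$. It gives an $L$-connector $b_1,\dots,b_r,v,a_1,\dots,a_r$ between these two sets, which we extend to a piece.

Next, we build $\lfloor|Z|/(400k^2)\rfloor+|Y|+1$ pieces, each a $(B,A)$-piece inside $(P\cup Q)\setminus F$. They avoid $Z$, so each adds at most $4k\cdot 5k$ vertices to $F$. Hence $|F|\leq|Z|/20+O(1)$ throughout, and \eqref{eq:count} gives $e(P\setminus F,Q\setminus F)\geq nD/4$. So Lemma~\ref{lemma:cube} or Lemma~\ref{lemma:odd} always provides the next connector, which we extend to a piece.

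Each block meets at most one of the pieces we have built. It therefore has at least $k$ unused vertices, which we declare to be one more piece. Now $X$ is covered by at most $\eta n$ disjoint pieces, with at most $2\eta n$ vertices in total. Every $(A,B)$-piece comes from a block in $Z$ or from a vertex of $Y$, so there are more $(B,A)$-pieces than $(A,B)$-pieces.

Since $e(B,A)\leq\eta^2n^2/4$, at least $n/4$ vertices of $A\setminus X$ have at least $n/100$ out-neighbours in $B$. Applying Claim~\ref{claim:blocks} to unused vertices of this kind, we add $(A,B)$-pieces with $k$ vertices until the two numbers are equal. We end with at most $2\eta n$ pieces, covering at most $(k+2)\eta n$ vertices.

\medskip
\noindent\textbf{Closing the cycle.}
The numbers of $(A,B)$-pieces and $(B,A)$-pieces are equal and positive. So we can order all pieces cyclically in such a way that the second side of each piece is the first side of the next. Each junction between consecutive pieces then belongs to $A$ or to $B$, and both cases occur. Reserve one junction on each side, and fill the others one at a time as follows.

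At a junction belonging to $A$, let $A'$ be the set of unused vertices of $A$. Let $S\subseteq A'$ consist of the common out-neighbours of the end of the earlier piece, and let $S'\subseteq A'$ consist of the common in-neighbours of the start of the later one. At most $(k+2+2M)\eta n$ vertices have been used, including all of $X$. Hence $|S|,|S'|\geq\beta n/2$ and $\delta^0(T[A'])\geq 2|A'|/5$. By Lemma~\ref{lemma:linking}(a), we can join the two pieces by a $k$-path on at most $M$ vertices of $A'$. Junctions belonging to $B$ are treated in the same way.

The same estimates hold at the two reserved junctions. We fill these using Lemma~\ref{lemma:linking}(b), which takes up all remaining vertices of $A$ and of $B$. The result is the $k$-th power of a Hamilton cycle.
\end{proof}

\section{Concluding remarks}

The proof treats two obstacles separately: covering a prescribed vertex, and returning across an almost-directed cut. For $k=2r+1$, an error term of order $n^{1-1/r}$ always overcomes the first. The second requires a larger power of $n$ only when $r=1$. The logarithmic factor in Theorem~\ref{thm:main} comes entirely from the dyadic pigeonholing in Lemma~\ref{lemma:odd}, and it would be interesting to know whether it can be removed. For instance, is $f_5(n)=O(\sqrt n)$?

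Our upper bounds are unconditional, but for $k\geq 8$ the matching lower bound still rests on the conjectured order of $\ex(n,K_{r,r})$. The construction for the cube shows that the orientation inside the two parts can block powers of paths which the bipartite graph alone would allow. Perhaps this freedom can be used to obtain the exponent $1-1/\lfloor k/2\rfloor$ without resolving that conjecture.

\end{document}
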